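\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{oq}{Open Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Met}{\mathrm{Met}_{\mathrm{can}}}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[Steklov maximizers with many boundary components]{Steklov maximizers with many boundary components: a short proof of convergence}
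\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karpukhin and Stern proved that the free boundary minimal surfaces which maximize the first Steklov eigenvalue in a fixed genus converge, as the number $k$ of boundary components grows, to a closed minimal surface in the sphere which maximizes the first Laplace eigenvalue. We give a short proof of this theorem for every closed surface. It applies Hersch's balancing trick to the limit of the boundary measures, and needs no stability theorem, min-max theory, circle domain uniformization or small energy extension. We also give short proofs of their estimates for the rate of convergence of the areas, and show that the rate $\frac{\log k}{k}$ is sharp in every topological type.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Minimal surfaces in spheres and balls arise as the optimal shapes in two eigenvalue problems. Let $M$ be a closed connected surface, orientable or not. Write $\bar\lambda_1(M,g)=\lambda_1(M,g)\area(M,g)$ for the normalized first nonzero eigenvalue of the positive Laplacian $\Delta=d^*d$, and set
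$$
\Lambda_1(M,[g])=\sup_{h\in[g]}\bar\lambda_1(M,h),\qquad \Lambda_1(M)=\sup_g\bar\lambda_1(M,g).
$$
Hersch \cite{Her} showed that $\Lambda_1(\Sph^2)=8\pi$, and $\Lambda_1(M)$ is always finite \cite{YY,K}. Nadirashvili \cite{N} discovered that maximizing metrics are induced by branched minimal immersions into spheres. Such metrics exist on every $M$, by work of Petrides \cite{P1,P2}, Matthiesen--Siffert \cite{MS} and Karpukhin--Petrides--Stern \cite{KPS}.

For a compact surface $N$ with boundary, let $\bar\sigma_1(N,g)$ be the first nonzero Steklov eigenvalue multiplied by the length of $\partial N$, and let $\Sigma_1(N)=\sup_g\bar\sigma_1(N,g)$. Fraser and Schoen \cite{FS1,FS2} showed that maximizers come from free boundary branched minimal immersions into the unit ball, of area $\frac12\Sigma_1(N)$. We call the immersions arising in the two problems \emph{$\bar\lambda_1$-maximal} and \emph{$\bar\sigma_1$-maximal maps}.

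\subsection{Convergence of $\bar\sigma_1$-maximal maps}
Let $N_k$ denote $M$ with $k$ disjoint disks removed. Results of Girouard--Lagac\'e \cite{GL} and Karpukhin--Stern \cite{KS1} together give
\begin{equation}\label{eq:limit}
\lim_{k\to\infty}\Sigma_1(N_k)=\Lambda_1(M).
\end{equation}
Karpukhin and Stern then proved that the minimal surfaces themselves converge, as conjectured for $M=\Sph^2$ in \cite{GL}. Our main purpose is to give a simple proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{KS2}}]\label{thm:main}
There is $n=n(M)$ such that every $\bar\sigma_1$-maximal map on any $N_k$ takes values in $\B^{n+1}$, up to an isometry. Let $u_k\colon N_k\to\B^{n+1}$ be such maps, with $k\to\infty$. Then there is a $\bar\lambda_1$-maximal map $u\colon M\to\Sph^n$ such that, along a subsequence,
\begin{enumerate}
\item the varifolds of $u_k$ converge to the varifold of $u$;
\item the boundary length measures of $u_k$ converge to twice the area measure of $u$;
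\item $u_k(N_k)\to u(M)$ in the Hausdorff distance.
\end{enumerate}
\end{theorem}

\begin{remark}
Varifolds and measures are counted with multiplicity. In \cite{KS2} the existence of the maps $u_k$ is quoted from \cite{MP}; see the introduction of \cite{KPS} for a later account of that problem. Here $k$ may run through any infinite set of integers for which maximal maps are given. Exact maximality is not needed either; see Theorem \ref{thm:general}.
\end{remark}

\subsection{Refined asymptotics for $\Sigma_1(N_k)$}
We prove \eqref{eq:limit} as well, with the optimal rate.

\begin{theorem}\label{thm:rate}
For every closed surface $M$ there are constants $c,C>0$ such that for all $k\geq2$
$$
\Lambda_1(M)-C\frac{\log k}{k}\leq\Sigma_1(N_k)\leq\Lambda_1(M)-c\frac{\log k}{k}.
$$
\end{theorem}

The lower bound is due to Karpukhin and Stern, as is the upper bound for the sphere, projective plane, torus and Klein bottle \cite[Theorem 1.8]{KS2}. For the other surfaces the upper bound answers \cite[Open Question 1]{KS2}, and to our knowledge it is new. It is not used in the proof of Theorem \ref{thm:main}.

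\subsection{Ideas of the proofs}
The only earlier proof of Theorem \ref{thm:main} known to us is the original one. It realizes $N_k$ as the complement of round disks in $M$, by the theorem of Haas and Maskit. It then invokes the stability theorem of Karpukhin, Nahon, Polterovich and Stern \cite{KNPS}, which rests on the min-max theory of \cite{KS1}. Its main technical step extends $u_k$ over the holes with energy tending to zero. This requires showing that every boundary curve becomes short, changing the conformal structure in the holes, and uniformizing again.

Two observations replace these steps. First, however the holes are filled, the conformal classes subconverge to a globally maximizing class. That class carries a branched \emph{minimal} immersion $\Phi$ into a sphere, and M\"obius transformations do not increase the energy of such a map. Balancing $\Phi$ against the limit of the boundary measures therefore gives one smooth map which is an almost optimal test function on $N_k$ for all large $k$. This shows both that the area of the holes tends to zero and that the boundary measures converge in a strong sense.

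Second, once the holes have small area, any extension of \emph{bounded} energy is enough. The weak limit $u$ is a balanced sphere-valued map, so its Dirichlet integral is at least $\Lambda_1(M)$. This is the limit of the Dirichlet integrals of $u_k$ over $N_k$. Hence $du_k$, extended by zero, converges strongly.

For the lower bound in Theorem \ref{thm:rate} we use essentially the test metrics of \cite{KS2}, and replace the analysis of quasimodes by one integration by parts. For the upper bound we construct test maps by convex separation, and control them on a small disk by harmonic replacement.

\subsection{Discussion and open questions}
Apart from classical facts, our proof of Theorem \ref{thm:main} has two inputs. One is the multiplicity bound which defines $n(M)$. The other is the existence theory for the closed problem, stated as Theorem \ref{thm:closed}. The latter is substantial, but it says nothing about Steklov eigenvalues or about convergence of measures or maps. The original proof uses both inputs too, the second through \cite{KNPS}.

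Several ideas below are borrowed. M\"obius images of a minimal immersion were used as test functions by Li--Yau \cite{LY}, Montiel--Ros \cite{MR} and El Soufi--Ilias \cite{EI1}. They are combined with a Cauchy--Schwarz argument in \cite[Section 2]{KNPS} and \cite[Section 5]{KS2}, to get quantitative stability under nondegeneracy hypotheses. Working with the limit measure lets us dispense with such hypotheses. Coning off the boundary curves, and identifying the limit map by an equality of energies, follow \cite[Section 3]{KS2}. Recently Vinokurov \cite{Vi} obtained weak-$*$ stability of maximizing measures in a fixed conformal class without min-max theory, using Clarke subdifferentials and harmonic maps to the Hilbert sphere. We do not use that result.

We do not determine the sharp constant in Theorem \ref{thm:rate}, which is \cite[Open Question 2]{KS2}. Our compactness argument also gives no rate for the surfaces themselves.

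\begin{oq}
Is $\max_{N_k}(1-|u_k|)=O\big(\frac{\log k}{k}\big)$ for $\bar\sigma_1$-maximal maps $u_k$?
\end{oq}

\section{Preliminaries}

Throughout, $\Lambda=\Lambda_1(M)$, the ball $\B^{n+1}$ is closed, and $\Met(M)$ is the set of unit area metrics of constant curvature. We omit the area element from integrals when the metric is clear. Recall that $\int|df|^2$ is conformally invariant.

We use the max-min principle in the following form. If a Rayleigh quotient is at least $\kappa$ on a subspace of codimension at most one, then the first nonzero eigenvalue is at least $\kappa$.

\subsection{Boundary measures}

\begin{definition}
A \emph{Steklov triple} $(g,\Omega,\mu)$ consists of a smooth metric $g$ on $M$, a compact connected subsurface $\Omega\subset M$ with smooth nonempty boundary, and a measure $\mu$ on $\partial\Omega$ with smooth positive density, such that
\begin{equation}\label{eq:poincare}
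\int|f-\bar f|^2\,d\mu\leq\int_\Omega|df|^2\qquad\text{for all }f\in W^{1,2}(\Omega).
\end{equation}
Here $\bar f=L^{-1}\int f\,d\mu$, and $L=\mu(\partial\Omega)$ is the \emph{mass} of the triple. Two triples are \emph{equivalent} if they differ by a conformal change of $g$ and a diffeomorphism of $M$.
\end{definition}

A metric on $N_k$, scaled so that $\sigma_1=1$ and extended in any way to $M$, gives a triple of mass $\bar\sigma_1$. The following bound is a weak form of a result of \cite{KS1}.

\begin{lemma}\label{lem:mass}
Every Steklov triple satisfies $L\leq\Lambda_1(M,[g])$. In particular $\Sigma_1(N_k)\leq\Lambda$.
\end{lemma}

\begin{proof}
Spread $\mu$ smoothly along normal segments of length $\eps$ and add $\eps\,dv_g$. The result $\mu_\eps$ is the area measure of a smooth metric in $[g]$, of area at least $L$. Suppose $\bar f=0$ and $\int_M|df|^2=1$. Then $\|f\|_{L^2(M)}\leq C$. By integration along the segments, the traces of $f$ on $\partial\Omega$ and on a parallel curve at distance at most $\eps$ differ by at most $C\sqrt\eps$ in $L^2(\mu)$. So \eqref{eq:poincare} gives $\|f\|_{L^2(\mu_\eps)}\leq1+C\sqrt\eps$, with $C$ independent of $f$ and $\eps$. Apply the max-min principle and let $\eps\to0$.
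\end{proof}

To a triple we associate the quadratic form
$$
Q(f)=\int_M|df|^2-\int|f-\bar f|^2\,d\mu
$$
on vector-valued functions. It is nonnegative by \eqref{eq:poincare}. The next lemma is a version of \cite[Lemma 2.1]{KNPS}.

\begin{lemma}\label{lem:Q}
If $F\in W^{1,2}(M,\Sph^m)$ and $\varphi$ is Lipschitz with $|\varphi|\leq1$, then
\begin{gather}
\int_{M\setminus\Omega}|dF|^2\leq Q(F)=\int_M|dF|^2-L+L|\bar F|^2,\label{eq:Q1}\\
\Big|\int\varphi\,d\mu-\int_M\varphi|dF|^2\Big|\leq Q(F)^{1/2}\Big(\int_M|d\varphi|^2+|dF|^2\Big)^{1/2}+L|\bar F|.\label{eq:Q2}
\end{gather}
\end{lemma}

\begin{proof}
The first line follows from \eqref{eq:poincare} and $|F|=1$. Since $\la F,dF\ra=0$, the bilinear form of $Q$ satisfies
$$
Q(F,\varphi F)=\int_M\varphi|dF|^2-\int\varphi\,d\mu+\int\varphi\la\bar F,F\ra\,d\mu,
$$
and $Q(\varphi F)\leq\int_M|d\varphi|^2+\varphi^2|dF|^2$. Now use the Cauchy--Schwarz inequality for $Q$.
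\end{proof}

\subsection{Maximal metrics: Laplacian}
A branched minimal immersion $\Phi\colon(M,g)\to\Sph^m$ is a smooth, nonconstant, weakly conformal solution of $\Delta\Phi=|d\Phi|^2\Phi$. It has finite fibres, and $d\Phi$ has finitely many zeros. It is \emph{$\bar\lambda_1$-maximal} if the induced metric $\frac12|d\Phi|^2g$ has area $\frac12\Lambda$ and $\lambda_1=2$. For $V=|d\Phi|^2$, this means that
\begin{equation}\label{eq:V}
\int_MV=\Lambda,\qquad\text{and}\qquad\int_Mf^2V\leq\int_M|df|^2\quad\text{whenever }\int_MfV=0.
\end{equation}
The existence theory for such maps consists of the following three statements.

\begin{theorem}\label{thm:closed}
Let $M$ be a closed surface.
\begin{enumerate}
\item[(a)] \textup{(\cite{P1}; \cite{N,EI2,FS1})} The supremum $\Lambda_1(M,[g])$ is attained by a metric with at most finitely many conical singularities. If it equals $\Lambda_1(M)$, then this metric is induced, up to scale, by a $\bar\lambda_1$-maximal map.
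\item[(b)] \textup{(\cite{P2}, \cite[Theorem 1.2]{KPS})} Attaching a handle or a cross-cap to $M$ strictly increases $\Lambda_1(M)$.
\item[(c)] \textup{(\cite{P1,MS}, \cite[Theorem 2.8]{KM})} If $g_k\in\Met(M)$ have injectivity radii tending to zero, then $\limsup\Lambda_1(M,[g_k])\leq\Lambda_1(M')$ for some closed surface $M'$ from which $M$ is obtained by attaching one or more handles or cross-caps.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:closed}
If $M\neq\Sph^2$, then $\Lambda>8\pi$. For any $M$, let $g_k\in\Met(M)$ satisfy $\Lambda_1(M,[g_k])\to\Lambda$. Then, up to a subsequence and diffeomorphisms, $g_k\to g$ smoothly, and there is a $\bar\lambda_1$-maximal map $\Phi\colon(M,g)\to\Sph^m$.
\end{corollary}

\begin{proof}
The first claim follows from (b). By (b) and (c) the injectivity radii are bounded below, so Mumford's compactness theorem (Mahler's in the flat case) gives the limit $g$; see \cite[Section 2]{KM} for nonorientable $M$. The Dirichlet integrands of $g_k$ and $g$ agree up to a uniform factor $1+o(1)$. Hence $\Lambda_1(M,[g])=\Lambda$, and (a) applies.
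\end{proof}

\subsection{Conformal dilations}
For $a\in\R^{m+1}$ with $|a|<1$, the formula
$$
G_a(x)=a+\frac{1-|a|^2}{|x+a|^2}(x+a)
$$
defines a conformal automorphism of $\Sph^m$, which scales lengths by $(1-|a|^2)/|x+a|^2$. The formula extends continuously to $|a|=1$, $x\neq-a$, with value $a$. \emph{Hersch's lemma} \cite{Her,LY} states that every finite measure $\omega$ on $\Sph^m$ without atoms satisfies $\int G_a\,d\omega=0$ for some $|a|<1$.

\begin{lemma}[\cite{LY,MR,EI1}]\label{lem:LY}
If $\Phi\colon(M,g)\to\Sph^m$ is a branched minimal immersion, then $\int_M|d(G_a\circ\Phi)|^2\leq\int_M|d\Phi|^2$.
\end{lemma}

\begin{proof}
Put $b=2a/(1+|a|^2)$, $w=\la b,\Phi\ra$ and $J=\frac12|d\Phi|^2$. Then $\Delta w=2Jw$, and conformality gives $|dw|^2\leq J(|b|^2-w^2)$. Thus
$$
0=\int_M\Delta\log(1+w)=\int_M\frac{2Jw}{1+w}+\frac{|dw|^2}{(1+w)^2}\leq\int_MJ-\int_MJ\frac{1-|b|^2}{(1+w)^2}.
$$
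The last integrand equals $\frac12|d(G_a\circ\Phi)|^2$.
\end{proof}

\subsection{Maximal metrics: Steklov}
A free boundary branched minimal immersion $u\colon(N_k,h)\to\B^{n+1}$ is a smooth, nonconstant, weakly conformal map with $\Delta u=0$, such that $|u|=1$ and $\partial_\nu u\parallel u$ on $\partial N_k$. Here $h$ is a smooth metric and $\nu$ is the outer normal. By Hopf's lemma for $|u|^2$, the induced length measure $\mu$ on $\partial N_k$ has positive density, and $\partial_\nu u\,ds_h=u\,d\mu$. Green's formula gives
\begin{equation}\label{eq:fb}
\int u\,d\mu=0,\qquad 2\area(u)=\int_{N_k}|du|^2=\mu(\partial N_k)=:L.
\end{equation}
We say that $u$ has \emph{spectral index one} if \eqref{eq:poincare} holds on $N_k$, that is, if $\sigma_1=1$. It is \emph{$\bar\sigma_1$-maximal} if moreover $L=\Sigma_1(N_k)$.

The components of a map of spectral index one are first eigenfunctions. The multiplicity of $\sigma_1$ on $N_k$ is bounded in terms of $M$ alone \cite{FS2,KKP}, and this gives the number $n(M)$ in Theorem \ref{thm:main}.

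\subsection{Varifold convergence}
Let $v$ be a Lipschitz map from a compact surface to $\R^{n+1}$. Its varifold $T_v$ acts on compactly supported continuous functions $f(y,\Pi)$ of a point and a $2$-plane by
\begin{equation}\label{eq:varifold}
T_v(f)=\int f(v,\operatorname{im}dv)\sqrt{\det(dv^t\,dv)}.
\end{equation}
The integrand is zero where $dv$ has rank less than two, and the integral does not depend on the metric. Taking $f$ independent of $\Pi$ gives the \emph{area measure} $\|T_v\|$. The \emph{boundary length measure} of a free boundary immersion $u$ is $u_*\mu$. Convergence of these objects means weak-$*$ convergence.

\begin{theorem}\label{thm:general}
Let $u_k\colon N_k\to\B^{n+1}$ be free boundary branched minimal immersions of spectral index one with $2\area(u_k)\to\Lambda$. Then conclusions \textup{(1)--(3)} of Theorem \ref{thm:main} hold along a subsequence, for some $\bar\lambda_1$-maximal map $u\colon M\to\Sph^n$.
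\end{theorem}

Theorem \ref{thm:main} follows from this and \eqref{eq:limit}. In turn, \eqref{eq:limit} follows from Lemma \ref{lem:mass} and Proposition \ref{prop:lower} below.

\section{Convergence of $\bar\sigma_1$-maximal maps}

\subsection{The limit of the boundary measures}
The following proposition makes no assumption on the number or shape of the holes.

\begin{proposition}\label{prop:measure}
Let $(g_k,\Omega_k,\mu_k)$ be Steklov triples with masses $L_k\to\Lambda$. After passing to a subsequence and to equivalent triples, $g_k\to g$ smoothly in $\Met(M)$, and there is a smooth function $V\geq0$ with finitely many zeros such that
\begin{enumerate}
\item[(i)] $\area_g(M\setminus\Omega_k)\to0$;
\item[(ii)] $\int\varphi_k\,d\mu_k-\int_M\varphi_kV\to0$ for any Lipschitz functions $\varphi_k$ which are bounded in $L^\infty(M)$ and in $W^{1,2}(M,g)$;
\item[(iii)] $V$ satisfies \eqref{eq:V}.
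\end{enumerate}
\end{proposition}

\begin{proof}
Choose $g_k\in\Met(M)$. By Lemma \ref{lem:mass} we have $\Lambda_1(M,[g_k])\to\Lambda$, so Corollary \ref{cor:closed} provides $g$ and $\Phi$. If $M=\Sph^2$, we take $g_k=g$ round and use Hersch's lemma to arrange that $\int x\,d\mu_k=0$. Along a subsequence, $\mu_k$ converges weakly-$*$ to a measure $\mu$ of mass $\Lambda$. Passing to the limit in \eqref{eq:poincare} gives
\begin{equation}\label{eq:limitP}
\int\Big(f-\frac1\Lambda\int f\,d\mu\Big)^2d\mu\leq\int_M|df|^2\qquad\text{for all Lipschitz }f.
\end{equation}
Write $Q_k$ for the form of the $k$-th triple.

\emph{Step 1: $\mu$ has no atoms.} This is a standard argument; compare \cite{G,Ko}. Suppose $\mu(\{p\})>0$. Logarithmic cutoffs at $p$ converge pointwise and boundedly to $\mathbf 1_{\{p\}}$, while their Dirichlet integrals tend to zero. So \eqref{eq:limitP} forces $\mu=\Lambda\delta_p$. On $\Sph^2$ this contradicts $\int x\,d\mu=0$.

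If $M\neq\Sph^2$, take a $g$-isothermal coordinate $z$ centred at $p$, and a cutoff $\chi$ in this chart which equals $1$ on an open disk $U\ni p$. Let $\Psi=\chi/z\colon M\to\mathbb C\cup\{\infty\}=\Sph^2$. By Hersch's lemma there are maps $\Psi_k=G_{a_k}\circ\Psi$ with $\int_U\Psi_k\,d\mu_k=0$. We must have $a_k\to-\Psi(p)$ in $\R^3$. Otherwise a subsequence of $\Psi_k$ would converge uniformly near $p$, and these integrals would tend to a vector of length $\Lambda$.

It follows that $d\Psi_k\to0$ uniformly on $M\setminus U$. On $U$ the map $\Psi_k$ is $g$-conformal and injective, so its Dirichlet integral there is at most $8\pi$. Also $|\int\Psi_k\,d\mu_k|\leq\mu_k(M\setminus U)\to0$. Now \eqref{eq:Q1} gives $0\leq Q_k(\Psi_k)\leq8\pi-\Lambda+o(1)$, contradicting $\Lambda>8\pi$.

\emph{Step 2: balancing $\Phi$.} Since $\Phi$ has finite fibres, $\Phi_*\mu$ has no atoms. So some $F=G_a\circ\Phi$ satisfies $\int F\,d\mu=0$. Set $V=|dF|_g^2$, which is smooth and has finitely many zeros. By \eqref{eq:Q1} and Lemma \ref{lem:LY},
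$$
0\leq\lim_{k\to\infty}Q_k(F)=\int_M|dF|^2-\Lambda\leq0.
$$
Thus $Q_k(F)\to0$. Then \eqref{eq:Q1} gives $\int_{M\setminus\Omega_k}V\to0$, which implies (i) because $V>0$ almost everywhere. Since $\int F\,d\mu_k\to0$ and $g_k\to g$, the estimate \eqref{eq:Q2} gives (ii). In particular $\mu=V\,dv_g$, so (iii) follows from \eqref{eq:limitP}.
\end{proof}

\subsection{Bounded energy extension}

\begin{lemma}\label{lem:cone}
Let $u\colon(N_k,h)\to\B^{n+1}$ be a free boundary branched minimal immersion with boundary length $L$. Then $(N_k,h)$ embeds isometrically in $(M,g)$ for some smooth metric $g$, in such a way that $u$ has a Lipschitz extension $\hat u\colon M\to\B^{n+1}$ with $\int_M|d\hat u|^2\leq L+L^2$.
\end{lemma}

\begin{proof}
Parametrize the $j$-th boundary circle by $\theta\in\R/2\pi\mathbb Z$ so that its image $\gamma_j(\theta)$ under $u$ has constant speed $\ell_j/2\pi$. Attach a unit disk using this parametrization, and on it set
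$$
\hat u(re^{i\theta})=(1-r)\gamma_j(0)+r\gamma_j(\theta).
$$
The resulting closed surface is diffeomorphic to $M$. Since $|\partial_r\hat u|\leq\ell_j/2$ and $r^{-1}|\partial_\theta\hat u|=\ell_j/2\pi$, the Euclidean Dirichlet integral of $\hat u$ on the disk is at most $(\frac\pi4+\frac1{4\pi})\ell_j^2<\ell_j^2$.

Extend $h$ smoothly to $M$, and interpolate linearly between this extension and the Euclidean metric across a thin collar inside each disk. These metrics remain uniformly equivalent as the collars shrink, and $\hat u$ is Lipschitz. So the bounds $\ell_j^2$ persist for thin enough collars. Conclude by \eqref{eq:fb} and $\sum\ell_j^2\leq L^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
Lemma \ref{lem:cone} gives Steklov triples $(g_k,\Omega_k,\mu_k)$ with $\Omega_k\cong N_k$ and $L_k\to\Lambda$, together with extensions $\hat u_k$. Apply Proposition \ref{prop:measure}, composing $\hat u_k$ with the diffeomorphisms used there. By conformal invariance, $\hat u_k$ is bounded in $W^{1,2}(M,g)$. Along a subsequence it converges weakly in $W^{1,2}$, and almost everywhere, to a map $u\colon M\to\B^{n+1}$.

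\emph{The limit map.} Put $A_k=\mathbf 1_{\Omega_k}d\hat u_k$. By (i), $\mathbf 1_{M\setminus\Omega_k}\xi\to0$ in $L^2$ for each fixed $L^2$ form $\xi$. Hence $A_k\rightharpoonup du$ weakly in $L^2$.

Apply (ii) to the components of $\hat u_k$ and to $1-|\hat u_k|^2$. All of these have zero integral against $\mu_k$, so
$$
\int_MuV=0,\qquad\int_M(1-|u|^2)V=0.
$$
Thus $|u|=1$ almost everywhere. By (iii) and \eqref{eq:fb},
\begin{equation}\label{eq:chain}
\Lambda=\int_M|u|^2V\leq\int_M|du|^2\leq\lim_{k\to\infty}\int_M|A_k|^2=\lim_{k\to\infty}L_k=\Lambda.
\end{equation}
Equality in the second inequality shows that $A_k\to du$ strongly in $L^2$. Equality in the first shows that each component of $u$ is extremal in \eqref{eq:V}, so that $\Delta u=Vu$. Therefore $u$ is smooth, and $|u|=1$ gives $|du|^2=\la\Delta u,u\ra=V$.

The conformality relation $A_k^tA_k=\frac12|A_k|_{g_k}^2g_k$ passes to the limit in $L^1$. So $u$ is a branched minimal immersion into $\Sph^n$, and by (iii) it is $\bar\lambda_1$-maximal.

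\emph{Varifolds and boundary measures.} The integrand in \eqref{eq:varifold} is a continuous function of $(v,dv)$, bounded by $\|f\|_\infty|dv|^2$. Evaluated on $(\hat u_k,A_k)$, its integral over $M$ is $T_{u_k}(f)$. Along a subsequence $A_k\to du$ almost everywhere with an $L^2$ majorant, so dominated convergence proves (1).

For smooth $f$ on $\R^{n+1}$, apply (ii) to $f\circ\hat u_k$ to get
$$
\int f(u_k)\,d\mu_k\to\int_Mf(u)|du|^2=2\int f\,d\|T_u\|.
$$
This proves (2).

\emph{Supports.} The support of $\|T_u\|$ is $u(M)$, so by (1) every point of $u(M)$ is a limit of points of $u_k(N_k)$. It remains to exclude that $y_k=u_k(x_k)\to y\notin u(M)$ along a subsequence. We may take $x_k$ in the interior, so that $|y_k|<1$. As in the monotonicity formula of \cite{Vo}, we use a pole and its reflection in the sphere. Set
$$
\Gamma_k(x)=\log|x-y_k|+\tfrac12\log\big(1-2\la x,y_k\ra+|x|^2|y_k|^2\big).
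$$
Direct computation gives $|\nabla\Gamma_k|\leq2/|x-y_k|$ on $\B^{n+1}$ and $\la x,\nabla\Gamma_k\ra=1$ on $\Sph^n$.

Up to a constant, the second term of $\Gamma_k$ is $\log|x-y_k/|y_k|^2|$, or zero if $y_k=0$. For any $z\in\R^{n+1}$, the conformal harmonic map $v=u_k-z$ satisfies
$$
-\Delta\log|v|=\frac{|dv|^2}{|v|^2}-\frac{2|\la v,dv\ra|^2}{|v|^4}\geq0
$$
away from its zeros. So $\Gamma_k\circ u_k$ is subharmonic. Near $x_k$ it is at most $\log\dist(\cdot,x_k)$ plus a constant, so $-\Delta(\Gamma_k\circ u_k)\geq2\pi\delta_{x_k}$.

Fix a nonnegative $\chi\in C_c^\infty(\R^{n+1}\setminus u(M))$ equal to $1$ near $y$. For large $k$, Green's formula gives
\begin{align*}
2\pi&\leq\int\chi(u_k)\,d\mu_k-\int_{\Omega_k}\la d(\chi\circ u_k),d(\Gamma_k\circ u_k)\ra\\
&\leq\int\chi(u_k)\,d\mu_k+C\|T_{u_k}\|(\supp\chi).
\end{align*}
The right side tends to zero by (1) and (2). This contradiction proves (3). \qed

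\section{Lower bounds for $\Sigma_1(N_k)$}

\begin{proposition}\label{prop:lower}
There is $C=C(M)$ such that $\Sigma_1(N_k)\geq\Lambda-C\frac{\log k}{k}$ for all $k\geq2$.
\end{proposition}

It suffices to treat large $k$. By Corollary \ref{cor:closed}, we may fix a smooth metric $g$ and a smooth function $V\geq0$ satisfying \eqref{eq:V}.

\subsection{Choosing the domain}
Choose $p_1,\dots,p_k\in M$ in turn, each as far as possible from the previous ones. Let $d_j=\dist(\cdot,p_j)$, $d_*=\min_jd_j$ and $\delta=\max_Md_*$. The points are $\delta$-separated and $\delta$-dense, so comparing areas gives $ck^{-1/2}\leq\delta\leq Ck^{-1/2}$. Set
$$
r=k^{-2},\qquad s=k^{-1},\qquad\Omega=M\setminus\bigcup_jB_r(p_j)\cong N_k.
$$

\begin{lemma}\label{lem:neumann}
There is a smooth function $0\leq W\leq V$ on $\Omega$ with $\int_\Omega W\geq\Lambda-C/k$ such that $\int_\Omega Wh^2\leq\int_\Omega|dh|^2$ for all $h$ in a subspace $Y\subset W^{1,2}(\Omega)$ of codimension at most one.
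\end{lemma}

\begin{proof}
Given $h$, let $\tilde h$ equal $h$ outside the disks $B_s(p_j)$, and extend it into each disk as a Euclidean harmonic function in normal coordinates. Consider a Fourier mode of order $m\geq1$ on $|z|=s$. Its least Dirichlet integral on the annulus $r<|z|<s$ is $\tanh(m\log(s/r))$ times that of its harmonic extension to the disk (compare \cite[Lemma 8.11]{KKMS}). Since $g$ is Euclidean on these disks up to a factor $1+O(s^2)$, we get
$$
\int_M|d\tilde h|^2\leq(1+C_1k^{-2})\int_\Omega|dh|^2.
$$
Take $Y=\{h:\int_M\tilde hV=0\}$ and $W=\chi V/(1+C_1k^{-2})$, where the cutoff $\chi$ vanishes on $\bigcup B_s(p_j)$ and equals $1$ outside $\bigcup B_{2s}(p_j)$. Both claims follow from \eqref{eq:V}.
\end{proof}

\subsection{Choosing the metric}
Following \cite[Section 4]{KS2}, solve $\Delta\psi=W$ in $\Omega$ with $\psi=0$ on $\partial\Omega$, and put $\beta=-\partial_\nu\psi$. Then $\psi\geq0$, Hopf's lemma gives $\beta>0$, and $\int_{\partial\Omega}\beta=\int_\Omega W$. Let $\tilde g$ be a conformal metric on $\Omega$ with boundary length measure $\beta\,ds_g$.

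\begin{lemma}\label{lem:torsion}
One has $\psi\leq C\frac{\log k}{k}$.
\end{lemma}

\begin{proof}
Put $R=2\delta$, $K=1+\max V$ and
$$
b(t)=K\big(R^2\log(t/r)-\tfrac12(t^2-r^2)\big).
$$
This function is increasing on $[r,R]$, and $b(r)=0$. Where $t=d_j\in(r,R)$, we have for large $k$
$$
\Delta b(d_j)=-b''(t)-\big(t^{-1}+O(t)\big)b'(t)=2K+O(KR^2)>W.
$$
Suppose $\psi-b(d_*)$ has a positive maximum at a point $x$, necessarily interior. Choose $j$ with $d_j(x)=d_*(x)$. Since $b(d_j)\geq b(d_*)$ near $x$, the smooth function $\psi-b(d_j)$ has a local maximum at $x$. Hence $W\geq\Delta b(d_j)$ at $x$, a contradiction. So $\psi\leq b(R)\leq KR^2\log(R/r)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}
We use Jacobi's substitution $h=\rho f$, with $\rho=1+\psi$. Integrating the identity $|d(\rho f)|^2=\rho^2|df|^2+\la d\rho,d(\rho f^2)\ra$ by parts gives
$$
\int_{\partial\Omega}\beta f^2=\int_\Omega\rho^2|df|^2+\int_\Omega W\rho f^2-\int_\Omega|d(\rho f)|^2.
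$$
If $\rho f\in Y$, then the last two terms have nonpositive sum, by Lemma \ref{lem:neumann} and $\rho\leq\rho^2$. The max-min principle gives $\sigma_1(\Omega,\tilde g)\geq(\max\rho)^{-2}$. Therefore, by Lemma \ref{lem:torsion},
$$
\bar\sigma_1(\Omega,\tilde g)\geq\Big(1+C\frac{\log k}{k}\Big)^{-2}\Big(\Lambda-\frac Ck\Big)\geq\Lambda-C'\frac{\log k}{k}.
$$
This proves the proposition, and completes the proof of Theorem \ref{thm:main}. \qed

\section{Upper bounds for $\Sigma_1(N_k)$}

It remains to prove the second inequality of Theorem \ref{thm:rate}.

\begin{proposition}\label{prop:upper}
There is $c=c(M)>0$ such that $\Sigma_1(N_k)\leq\Lambda-c\frac{\log k}{k}$ for all $k\geq2$.
\end{proposition}

In this section, and only here, we need round holes. The theorem of Haas and Maskit \cite{Ha,Ma} states that a compact bordered Riemann surface is conformal to the complement of embedded geodesic disks with disjoint closures in a closed surface of constant curvature. The closed surface and the embedding are unique up to conformal equivalence.

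As observed in \cite[Section 2]{KS2}, the nonorientable case follows by passing to the orientation cover. By uniqueness, the deck involution extends anticonformally to the closed surface. It exchanges the disks in pairs, so it has no fixed points. It is an isometry of a suitable metric of constant curvature, and we take the quotient.

\subsection{Nearly balanced maps}
Exactly balanced maps are obtained from min-max theory in \cite[Proposition 3.1]{KNPS} and \cite[Proposition 2.2]{KPS}. We need only an approximate version. It follows by separating convex sets, in the spirit of \cite{N,EI2}.

\begin{lemma}\label{lem:balanced}
Let $(g,\Omega,\mu)$ be a Steklov triple of mass $L$, and let $\eta>\Lambda-L$. Then for some $m$ there is a smooth map $F\colon M\to\Sph^m$ with $\int_M|dF|^2\leq L+\eta$ and $L|\bar F|\leq\eta$.
\end{lemma}

\begin{proof}
Let $\mathcal K\subset C^0(M)$ consist of the functions $|f|^2$, where $f$ is a smooth map to some Euclidean space with $\bar f=0$ and $\int_M|df|^2\leq L+\eta$. This set is convex, as one sees from the maps $(\sqrt t f_1,\sqrt{1-t}f_2)$. It suffices to find such an $f$ with $|f|>1$ everywhere. Indeed, $F=f/|f|$ then satisfies $|dF|\leq|df|$, and by \eqref{eq:poincare},
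$$
L|\bar F|\leq\int|F-f|\,d\mu\leq\int(|f|^2-1)\,d\mu\leq\eta.
$$

If there is no such $f$, separate $\mathcal K$ from the open convex set $\{h:\min h>1\}$ by the Hahn--Banach theorem. The separating functional is bounded below on the latter set, so it is a positive measure $\omega$, which we scale to have mass one. Then $\int h\,d\omega\leq1$ on $\mathcal K$, and so
\begin{equation}\label{eq:dual}
\int(f-\bar f)^2\,d\omega\leq\frac1{L+\eta}\int_M|df|^2\qquad\text{for all }f\in C^\infty(M).
\end{equation}

We now smooth $\omega$. Take vector fields $X_1,\dots,X_q$ spanning every tangent plane, and let $\tau_y$ be the time-one flow of $\sum y_iX_i$. For small $\eps$, each map $y\mapsto\tau_y(x)$ is a submersion on $\{|y|<\eps\}$. Averaging $(\tau_y)_*\omega$ against a smooth probability density supported in this ball therefore gives a smooth probability measure $\omega_\eps$.

The functions with $\bar f=0$ and $\int_M|df|^2=1$ are bounded in $W^{1,2}$. Uniformly over them, as $y\to0$, we have $\int_M|d(f\circ\tau_y)|^2\to1$ and $f\circ\tau_y-f\to0$ in $L^2$. By compactness of the trace, also $\overline{f\circ\tau_y}\to0$ uniformly. Applying \eqref{eq:dual} to $f\circ\tau_y$ and averaging, we obtain
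$$
\int f^2\,(d\omega_\eps+\eps\,dv_g)\leq\frac1{L+\eta}+o(1)\qquad\text{as }\eps\to0.
$$
The max-min principle now gives $\Lambda\geq L+\eta$, a contradiction.
\end{proof}

\subsection{Structure of nearly maximizing metrics}
Suppose that Proposition \ref{prop:upper} fails. Then along some sequence $k\to\infty$ there are positive numbers $\eta_k=o\big(\frac{\log k}{k}\big)$ and triples $(g_k,\Omega_k,\mu_k)$ of mass $L_k>\Lambda-\eta_k$, where $g_k\in\Met(M)$ and $M\setminus\Omega_k$ is a union of at most $k$ disjoint geodesic disks. The words ``at most'' cover the possibility that $\Sigma_1(N_j)=\Lambda$ for some fixed $j$.

Apply Proposition \ref{prop:measure}, whose normalizations keep the disks round. Let $F_k\colon M\to\Sph^{m_k}$ be given by Lemma \ref{lem:balanced}. From now on, integrals involving $F_k$ are taken in the metric $g_k$, and $k$ is large. Then $Q_k(F_k)\leq2\eta_k$, and Lemma \ref{lem:Q} gives
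\begin{gather}
\int_{M\setminus\Omega_k}|dF_k|^2\leq2\eta_k,\label{eq:holes}\\
\Big|\int\varphi\,d\mu_k-\int_M\varphi|dF_k|^2\Big|\leq C\sqrt{\eta_k}\,\big(1+\|d\varphi\|_{L^2}\big)\quad\text{for }|\varphi|\leq1.\label{eq:test}
\end{gather}
In particular, both $\mu_k$ and $|dF_k|^2dv_{g_k}$ converge weakly-$*$ to $V\,dv_g$.

\begin{lemma}\label{lem:replace}
There are an open disk $D'\subset M$ and a constant $C$ such that, for large $k$ and every measurable $E\subset D'$,
$$
\area(E)\leq C\Big(\int_E|dF_k|^2+\eta_k\Big),\qquad\int_E|dF_k|^2\leq C\big(\area(E)+\eta_k\big).
$$
\end{lemma}

\begin{proof}
Given a small $\eps>0$, choose a small geodesic disk $D$ with $V>0$ on $\overline D$ and $\int_DV<\eps$. For large $k$ we have $\mu_k(\overline D)<\eps$ and $\int_D|dF_k|^2<\eps$. Let $H_k$ minimize the Dirichlet integral among $\Sph^{m_k}$-valued maps equal to $F_k$ outside $D$. By Morrey's theorem \cite{Mo}, it is smooth and harmonic in $D$.

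By Bochner's formula, $e_k=|dH_k|^2$ satisfies $\Delta e_k\leq C(e_k+e_k^2)$, with $C$ independent of $m_k$. The small energy estimate \cite[Theorem 2.2]{S}, whose proof on a surface uses only this inequality, gives
\begin{equation}\label{eq:epsreg}
e_k\leq C_0\,\eps\,\dist(\cdot,\partial D)^{-2}\quad\text{in }D,
\end{equation}
with $C_0$ independent of $k$, $\eps$ and $D$.

Put $w=F_k-H_k$, so that $2\la H_k,w\ra=-|w|^2$. For $\eps$ small, the harmonic map equation, \eqref{eq:epsreg} and Hardy's inequality give
$$
\int_M|dF_k|^2-\int_M|dH_k|^2=\int_D|dw|^2-\int_De_k|w|^2\geq\frac12\int_D|dw|^2.
$$
This is the energy convexity of \cite{CM}, proved as in \cite{LP}. Next, Cauchy--Schwarz and \eqref{eq:poincare} give
$$
L_k|\bar w|^2\leq\frac{\eps}{L_k}\int|w|^2d\mu_k\leq\frac{\eps}{L_k}\Big(\int_D|dw|^2+L_k|\bar w|^2\Big).
$$
Hence $L_k|\bar w|^2\leq\frac18\int_D|dw|^2$ if $\eps\leq L_k/9$. Fix such an $\eps$. By \eqref{eq:Q1},
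$$
0\leq Q_k(H_k)\leq\eta_k-\frac12\int_D|dw|^2+2L_k|\bar F_k|^2+2L_k|\bar w|^2\leq2\eta_k-\frac14\int_D|dw|^2.
$$
Thus $\int_D|dF_k-dH_k|^2\leq8\eta_k$, and so $e_k\to V$ weakly on $D$.

For every unit vector $v$ we have $|\la H_k,v\ra|\leq1$ and $|\Delta\la H_k,v\ra|\leq e_k$. By \eqref{eq:epsreg}, these functions obey interior $C^{1,1/2}$ bounds independent of $v$ and $k$. Taking the supremum over $v$ shows that $dH_k$, and hence $e_k$, is locally equicontinuous. So $e_k\to V$ uniformly on a smaller concentric disk $D'$, and $C^{-1}\leq e_k\leq C$ there. The lemma follows from the triangle inequality in $L^2(E)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:upper}}
As in \cite[Section 5]{KS2}, we finish with a logarithmic test function. Fix a nonzero $\zeta\in C_c^\infty(D')$ with $0\leq\zeta\leq1$. Let $B_{r_j}(p_j)$, $j\in I$, be the holes of $\Omega_k$ whose closures meet $\supp\zeta$. By Proposition \ref{prop:measure}(i) their radii tend to zero uniformly, so they lie in $D'$. Lemma \ref{lem:replace} and \eqref{eq:holes} then give
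$$
\sum_{j\in I}r_j^2\leq C\eta_k.
$$

Let $R_j=\max\{2r_j,k^{-5/8}\}$. Let $\varphi_j$ be the logarithmic cutoff equal to $1$ on $B_{r_j}(p_j)$ and to $0$ outside $B_{R_j}(p_j)$, so that $\int_M|d\varphi_j|^2\leq C/\log(R_j/r_j)$. This bound is at most $C/\log k$ when $r_j\leq k^{-3/4}$. There are at most $C\eta_kk^{3/2}\leq C\sqrt k\log k$ other indices, and each contributes at most $C$. Hence $\varphi=\zeta\max_{j\in I}\varphi_j$ satisfies
$$
\int_M|d\varphi|^2\leq\frac{Ck}{\log k},\qquad\area(\supp\varphi)\leq C(\eta_k+k^{-1/4}).
$$

By Lemma \ref{lem:replace}, $\int_M\varphi|dF_k|^2\to0$. On $\partial\Omega_k$ we have $\varphi=\zeta$, so $\int\varphi\,d\mu_k\to\int_M\zeta V>0$. But by \eqref{eq:test} these two integrals differ by at most $C(\eta_kk/\log k)^{1/2}$, which tends to zero. This contradiction proves Proposition \ref{prop:upper}, and with it Theorem \ref{thm:rate}. \qed

\end{document}
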